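# Back Reaction to a Rotating Detector at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** At lowest order in the coupling, recoil accounts for the response of a rotating detector in the vacuum. We treat the recoil to all orders, for a two-level detector of mass $m$ on a ring. Whatever the coupling, a heavy and sufficiently small detector emits quanta at least at the lowest-order rate, and its power loss lies between the lowest-order value and the Larmor value. This confines its velocity, on times of order $m$, between the solutions of two explicit differential equations. Inside a reflecting cylinder of radius $R$, recoil raises the threshold for the response. The critical angular velocity exceeds $1/R$ by an explicit multiple of $m^{-2/5}$, independent of the coupling and of the gap.

---

Canonical quantization in a rotating frame reproduces the Minkowski vacuum. Nevertheless, as Letaw and Pfautsch found [1], an Unruh–DeWitt detector [2] at rest in that frame is excited. The excitation disappears when a mirror is placed inside the light cylinder [3]. Suga, Mochizuki and Ikegami [4] explained it by giving the detector a finite mass. They identified the term $l\Omega$ in the energy $\delta$-function as kinetic energy released by recoil, which survives the infinite mass limit. Their argument concerns the emission of one quantum.

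The lowest-order response on a prescribed circle has since been analysed in detail [5]. For a circular cavity in $2+1$ dimensions, Bunney and Louko [6] note that excitation is possible exactly when $R\Omega>1$. Recoil has been studied for inertial and linearly accelerated detectors [7]. Doukas, Lin, Hu and Mann [8] go beyond perturbation theory, but for a harmonic oscillator on a prescribed orbit. There are also rigorous results on Cherenkov friction in translation-invariant models [9]. We know of no quantitative treatment of the rotating two-level detector that keeps both the recoil and all orders of the coupling.

In this paper we give one. We bound the response and the power loss in free space (statement I), deduce how the detector slows down (II), and find the finite-mass threshold in a cylinder (III). The main observation is that the interaction broadens the $\delta$-function of [4] but leaves its lowest moments computable.

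We begin with the conventional quantities. Between two points of a ring of radius $r$, the Wightman function of a massless scalar field is

$$
W(t,\theta)=\frac{-1}{4\pi^2[(t-i\epsilon)^2-4r^2\sin^2(\theta/2)]}=\sum_{l\in\mathbb Z}e^{il\theta}W_l(t),\qquad 
W_l(t)=\int\frac{d\omega}{2\pi}h_l^\epsilon(\omega)e^{-i\omega t},\tag{1}
$$

$$
h_l^\epsilon(\omega)=e^{-\epsilon\omega}h_l(\omega),\qquad h_l(\omega)=\frac{\Theta(\omega)}{2\pi}\int_0^\omega J_{2l}(2r\omega')\,d\omega' .\tag{2}
$$

Eq. (2) follows from the plane wave expansion and $\cos(x\sin\frac\theta2)=\sum_lJ_{2l}(x)e^{il\theta}$. We keep $\epsilon>0$, which represents the size of the detector. Every $\theta$-derivative of $W$ is $O((1+t^2)^{-1})$, so for every $k$

$$
|W_l(t)|\le C_k(1+|l|)^{-k}(1+t^2)^{-1}.\tag{3}
$$

For angular velocity $\Omega$, put $v=r\Omega$ and $\gamma=(1-v^2)^{-1/2}$, and define

$$
F(\nu)=\sum_lh_l(l\Omega-\nu),\qquad Q(\nu)=\sum_l l\,h_l(l\Omega-\nu),\qquad P(\nu)=\Omega Q(\nu)-\nu F(\nu).\tag{4}
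$$

The same sums with $h^\epsilon_l$ are denoted $F^\epsilon,Q^\epsilon,P^\epsilon$. Both $F^\epsilon$ and $P^\epsilon$ are nonnegative term by term.

Let $\Delta>0$ be the gap, $\delta=\Delta/\gamma$, and $\lambda$ the coupling referred to inertial time. At lowest order a pointlike detector in its lower level is excited at the rate $\lambda^2F(\delta)$ and radiates the power $\lambda^2P(\delta)$. We show in the Appendix that $F(\delta),P(\delta)>0$ for $v>0$, and that

$$
P(0)=\frac{\gamma^6v^4}{12\pi r^2},\qquad \Big(1-\frac{6\Delta}{\gamma^2\Omega}\Big)P(0)\le P(\delta)\le P(0).\tag{5}
$$

Here $\lambda^2P(0)$ is the Larmor power of a classical scalar charge $\gamma\lambda$.

Now let the mass be finite, with the kinematics of [4]. Let $L=-i\partial_\theta$, let $n$ project on the upper level, and let $\sigma$ exchange the two levels. Put $p=L/(mr)$. From now on $\gamma=\sqrt{1+p^2}$, $v=p/\gamma$, $\Omega$, $\delta$ and the sums (4) are functions of $p$. The Hamiltonian is

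$$
H=H_D+H_f+V,\qquad H_D=\sqrt{(m+\Delta n)^2+L^2/r^2},\qquad V=\sum_l(A_l^\dagger b_l+A_lb_l^\dagger),\tag{6}
$$

$$
A_l=e^{-il\theta}\mu,\qquad \mu=\lambda(p)\sigma,\qquad b_l=\int d\omega\sqrt{h_l^\epsilon(\omega)/2\pi}\;a_l(\omega).
$$

The operators $a_l(\omega)$ annihilate the modes that couple to the ring. The energy, angular momentum and number of the quanta are $H_f$, $L_f$ and $N$.

A *coupling* is any smooth positive function $\lambda(p)$ that is bounded together with its derivative. This includes constants, and also $\lambda_0/\gamma$, which corresponds to coupling in proper time. No smallness is assumed. Since $V$ is bounded relative to $(H_f+1)^{1/2}$, $H$ is self-adjoint on the domain of $H_D+H_f$.

We write $U(t)=e^{-iHt}$. The state $\Psi(t)=U(t)\Psi(0)$ starts in the lower level, with $L=L_0$ and the field in its vacuum. Brackets $\langle\cdot\rangle$ denote expectation in $\Psi(t)$.

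For comparison, take first a detector moving freely with momentum $\mathbf q$, initially $\mathbf q_0$, and initial velocity $\mathbf v_0$. Landau's argument [10] applies. Convexity gives $H_D\ge m\gamma_0+\mathbf v_0\cdot(\mathbf q-\mathbf q_0)$, and momentum conservation gives $|\mathbf q-\mathbf q_0|\le H_f$. Energy conservation then yields

$$
(1-v_0)\langle H_f\rangle\le|\langle V\rangle|\le\frac{\sup\lambda}{\pi\sqrt\epsilon}\langle H_f\rangle^{1/2}.
$$

The field energy is therefore bounded uniformly in $t$ and $m$. Linear uniform motion gives no sustained radiation at any coupling.

We turn to the ring. Integrating $[a_l(\omega),H]=\omega a_l(\omega)+\sqrt{h_l^\epsilon/2\pi}\,A_l$ gives the standard pull-through formula

$$
a_l(\omega)\Psi(t)=-i\sqrt{h_l^\epsilon(\omega)/2\pi}\int_0^td\tau\,e^{-i\omega\tau}U(\tau)A_l\Psi(t-\tau).\tag{7}
$$

Hence, for any bounded real function $X$ of $L$ and $n$, we have exactly

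$$
\begin{aligned}
\frac{d\langle N\rangle}{dt}&=2\,\mathrm{Re}\sum_l\int_0^td\tau\,W_l(\tau)\big(\Psi(t),A_l^\dagger U(\tau)A_l\Psi(t-\tau)\big),\\
\frac{d\langle X\rangle}{dt}&=2\,\mathrm{Re}\sum_l\int_0^td\tau\,W_l(\tau)\big(\Psi(t),[A_l^\dagger,X]U(\tau)A_l\Psi(t-\tau)\big).
\end{aligned}\tag{8}
$$

We let $m\to\infty$ with $L_0/(mr)\to p_0>0$, at fixed $\lambda$ and $\epsilon$. We follow the system up to times $t=ms$, so that the accumulated recoil is of order one. Constants $C$ do not depend on $m$ or $t$.

Put $\|\xi\|_*=m^{-1/2}\|(H_D+H_f)^{1/2}\xi\|$. Since $\pm V\le\frac12H_f+C$, the group $U(t)$ is bounded in this norm, uniformly in $t$ and large $m$. So are $\sigma$, $n$ and bounded functions of $p$. In particular $\|\Psi(t)\|_*\le C$.

Both $\|b_l\xi\|$ and $\|b_l^\dagger\xi\|$ are at most $c_l\sqrt m\|\xi\|_*$, where $c_l^2=\int(1+\omega^{-1})h^\epsilon_l\,d\omega/2\pi$. The $c_l$ decrease faster than any power of $l$, by (3) and $|J_k(x)|\le(x/2)^k/k!$. The operator $A_l$ shifts $p$ by $l/(mr)$. So for bounded Lipschitz $f$,

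$$
\|[H,f(p)]\xi\|\le C\,\mathrm{Lip}(f)\,m^{-1/2}\|\xi\|_* .\tag{9}
$$

Next, $H_D(L-l)-H_D(L)=-l\Omega(p)+O(l^2/m)$ in operator norm. Thus $H'=e^{il\theta}He^{-il\theta}$ satisfies $\|(H'-H+l\Omega)\xi\|\le C_lm^{-1/2}\|\xi\|_*$. Differentiating $e^{-i(\tau-u)H'}e^{il\Omega u}U(u)\xi$ with respect to $u$ and using (9), we get

$$
\big\|\big(e^{il\theta}U(\tau)e^{-il\theta}-e^{il\Omega\tau}U(\tau)\big)\xi\big\|\le C_{l,\tau}\,m^{-1/2}\|\xi\|_* .\tag{10}
$$

This is the recoil term $l\Omega$ of [4], now for the interacting evolution. Similarly $[H,\mu]$ differs from

$$
\tilde\mu=\lambda\delta\,[n,\sigma]
$$

by an operator bounded by $Cm^{-1/2}\|\cdot\|_*$.

Call a bounded Lipschitz function $f(t/m,p)$ a *test function*. For functions of time, write $Y\simeq Z$ if $m^{-1}\int_0^{ms}(Y-Z)\,dt\to0$ for every $s>0$. Write $Y\lesssim Z$ if the upper limit of this expression is at most zero.

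We describe the frequency content of the monopole by a windowed Fourier transform, as in the theory of Wigner and Husimi measures [11]. Let $\chi$ be a fixed smooth real bump function, rescaled to width $m^{1/4}$ and normalized by $\int\chi^2=1$. For $X=\mu,\tilde\mu$ put

$$
\zeta_X(t,\nu)=\frac1{\sqrt{2\pi}}\int du\,\chi(u)e^{-i\nu u}U(-u)X\Psi(t+u),\qquad 
\langle\!\langle G\rangle\!\rangle=\int d\nu\,\big(\zeta_\mu,G(\nu,p)\zeta_\mu\big).
$$

At each time, $\langle\!\langle\cdot\rangle\!\rangle$ is integration against a positive measure in $(\nu,p)$. Integration by parts gives $\nu\zeta_\mu=\zeta_{\tilde\mu}+O(m^{-1/4})$ in $L^2(d\nu)$. Plancherel's theorem gives

$$
\int d\nu\,e^{-i\nu\tau}(\zeta_X,f\zeta_Y)=\int du\,\chi(u)\chi(u-\tau)\big(X\Psi(t+u),\,U(u)fU(-u)\,U(\tau)Y\Psi(t+u-\tau)\big).
$$

By (9), replacing $U(u)fU(-u)$ by $f$ costs $O(m^{-1/4})$. Shifting $t$ by $u$ changes the time average by $O(m^{-3/4})$. Finally $\int\chi(u)\chi(u-\tau)\,du\to1$. Therefore, for fixed $\tau$,

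$$
\big(X\Psi(t),fU(\tau)Y\Psi(t-\tau)\big)\simeq\int d\nu\,e^{-i\nu\tau}(\zeta_X,f\zeta_Y).\tag{11}
$$

Set $\tau=0$ and use $\mu^2=\lambda^2$, $\mu\tilde\mu=\lambda^2\delta(1-2n)$ and $\tilde\mu^\dagger\tilde\mu=\lambda^2\delta^2$. This gives three sum rules:

$$
\langle\!\langle f\rangle\!\rangle\simeq\langle f\lambda^2\rangle,\qquad
\langle\!\langle f\nu\rangle\!\rangle\simeq\langle f\lambda^2\delta(1-2n)\rangle,\qquad
\langle\!\langle f\nu^2\rangle\!\rangle\simeq\langle f\lambda^2\delta^2\rangle .\tag{12}
$$

We now insert (10) and (11) in (8). By (3) and dominated convergence, this may be done separately for each $l$ and $\tau$. The remaining integral is

$$
2\,\mathrm{Re}\int_0^\infty W_l(\tau)e^{i(l\Omega-\nu)\tau}d\tau=h^\epsilon_l(l\Omega-\nu).
$$

The first line of (8) becomes

$$
d\langle N\rangle/dt\simeq\langle\!\langle F^\epsilon\rangle\!\rangle .\tag{13}
$$

For a real test function $f(s,p)$ with bounded second derivatives, $m[A_l^\dagger,f]=-(l/r)\,\partial_pf\,A_l^\dagger+O(l^2/m)$. Hence

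$$
m\,d\langle f\rangle/dt\simeq\langle\partial_sf\rangle-r^{-1}\langle\!\langle\partial_pf\,Q^\epsilon\rangle\!\rangle .\tag{14}
$$

Thus $\langle\!\langle Q^\epsilon\rangle\!\rangle$ is the exact torque, and $\langle\!\langle\Omega Q^\epsilon\rangle\!\rangle$ is the rate of loss of kinetic energy.

Last, take $X=f\delta\,n$, for which $[A_l^\dagger,X]=f\tilde\mu^\dagger e^{il\theta}+O(|l|/m)$. Since $X$ is bounded, $d\langle X\rangle/dt\simeq0$. This gives

$$
\langle\!\langle f\nu F^\epsilon\rangle\!\rangle\simeq0,\qquad\text{equivalently}\qquad \langle\!\langle f\Omega Q^\epsilon\rangle\!\rangle\simeq\langle\!\langle fP^\epsilon\rangle\!\rangle .\tag{15}
$$

So all the radiated energy is supplied by recoil.

We do not know the measure itself. We bound its integrals by the classical method for moment problems [12], which compares the integrand with functions whose integrals are known.

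Fix a compact interval $I\subset(0,\infty)$ and $0<\eta<1$. In the Appendix we find $\epsilon_0=\epsilon_0(\eta,I,r,\Delta)>0$ such that, for $\epsilon<\epsilon_0$, $p\in I$ and all real $\nu$,

$$
G^\epsilon(\nu)\ge(1-\eta)G(\delta)-\frac{|G'(\delta)|}{2\delta}(\nu^2-\delta^2)\qquad(G=F,P),\tag{16}
$$

$$
Q^\epsilon(\nu)+c\,\nu F^\epsilon(\nu)\le(1+\eta)Q(0),\tag{17}
$$

$$
\nu F^\epsilon(\nu)\ge(\nu-\eta\delta)F(\delta)-|F'(\delta)|\,\nu(\nu-\delta)-\kappa(\nu-\delta)^2 .\tag{18}
$$

Here $c=-Q'(0)/F(0)$ and $\kappa=\gamma^2/2\pi+F(0)/4\delta$. All coefficients are Lipschitz in $p\in I$, and none involves $\lambda$.

Multiply these inequalities by $f\ge0$ and apply $\langle\!\langle\cdot\rangle\!\rangle$. The last term of (16) drops out by (12). The second term of (17) drops out by (15). Eq. (18) becomes

$$
(1-\eta)\langle f\lambda^2\delta F(\delta)\rangle\lesssim\big\langle f\lambda^2\delta\,n\,[\,2F(\delta)+2\delta|F'(\delta)|+4\kappa\delta\,]\big\rangle .
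$$

The square bracket is at most $3F(0)+2\gamma\Delta/\pi$, because $F$ is convex on $[0,\infty)$. Absorbing positive functions of $p$ into $f$, we have proved the following.

**(I)** *Let $\epsilon<\epsilon_0$. For every coupling and every test function $0\le f\le1$ supported in $p\in I$,*

$$
(1-\eta)\langle f\lambda^2P(\delta)\rangle\lesssim\langle\!\langle f\Omega Q^\epsilon\rangle\!\rangle\lesssim(1+\eta)\langle f\lambda^2P(0)\rangle,\tag{19}
$$

$$
\frac{d\langle N\rangle}{dt}\gtrsim(1-\eta)\langle f\lambda^2F(\delta)\rangle,\qquad
\langle fn\rangle\gtrsim(1-\eta)\Big\langle\frac{fF(\delta)}{3F(0)+2\gamma\Delta/\pi}\Big\rangle .\tag{20}
$$

These bounds hold locally in $p$, so they control the distribution of the velocity as well as its mean. Fix $0<p_1<p_0$, take $I=[p_1/2,2p_0]$, and put

$$
d_+(p)=(1+\eta)\lambda^2P(0)/v,\qquad d_-(p)=(1-\eta)\lambda^2P(\delta)/v .
$$

Choose a smooth $0\le\varphi\le1$, supported in $I$ and equal to 1 near $[p_1,p_0]$, and let $s_\pm(p)=\int_p^{p_0}\varphi/d_\pm$. Let $g$ be smooth, nondecreasing, zero on $(-\infty,0]$, positive on $(0,\infty)$, and constant for large argument. Eqs. (14) and (19) give

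$$
m\frac d{dt}\langle g(s_+(p)-s)\rangle\lesssim-\langle(1-\varphi)g'\rangle,\qquad
m\frac d{dt}\langle g(-s_-(p))\rangle\lesssim-\langle\varphi g'\rangle,
$$

$$
m\frac d{dt}\langle g(s-s_-(p))\rangle\lesssim\langle(1-\varphi)g'\rangle .
$$

Here $s=t/m$, and in each relation $g'$ has the same argument as $g$.

All three expectations tend to zero at $t=0$. The first two have nonpositive right sides, so they tend to zero for every $s$. The second shows that $p$ exceeds $p_0$ by a fixed amount only with vanishing probability. In the third, $g'$ vanishes for $p\le p_1$ as long as $s\le s_-(p_1)$. Its right side then comes only from $p$ above a neighbourhood of $p_0$, and tends to zero. Hence the third expectation also tends to zero for these $s$.

**(II)** *Let $\epsilon<\epsilon_0$, and let $p_\pm(s)$ solve $dp_\pm/ds=-d_\pm(p_\pm)$ with $p_\pm(0)=p_0$. For every coupling and every $\eta'>0$, with probability tending to one as $m\to\infty$, the value of $p$ at time $ms$ satisfies*

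$$
p>p_+(s)-\eta'\quad\text{if } s\le s_+(p_1),\qquad\quad p<p_-(s)+\eta'\quad\text{if } s\le s_-(p_1).\tag{21}
$$

The detector therefore slows from $p_0$ to $p_1$ in a time between $ms_+(p_1)$ and $ms_-(p_1)$. By (5) the two times agree up to a relative error $O(\eta+\Delta/\gamma^2\Omega)$ when this quantity is small. In that regime the motion obeys the Larmor law at every coupling.

We now enclose the ring in an infinite coaxial cylinder of radius $R>r$, with Dirichlet boundary condition. We take $\lambda$ constant and $\epsilon>0$ arbitrary. Let $j_{l,k}$ be the positive zeros of $J_{|l|}$. The Hamiltonian is (6) with

$$
h_l(\omega)=\sum_{k:\ j_{l,k}<R\omega}\frac{J_{|l|}^2(j_{l,k}r/R)}{\pi R^2J_{|l|+1}^2(j_{l,k})\sqrt{\omega^2-j_{l,k}^2/R^2}} .
$$

This vanishes below $\omega_l=j_{l,1}/R$. It has a positive lower bound on each bounded interval $(\omega_l,\Lambda)$.

The function $e^{-\epsilon\omega}/\omega$ is a positive superposition of the functions $e^{-t\omega^2}$, and the Dirichlet heat kernel is at most the free one. So $\sum_lW_l(0)\le1/(4\pi^2\epsilon^2)$, and

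$$
|\langle V\rangle|\le(\lambda/\pi\epsilon)\langle N\rangle^{1/2}.\tag{22}
$$

We use the bounds of Qu and Wong [13]:

$$
l+\alpha l^{1/3}<j_{l,1}<l+\alpha l^{1/3}+\tfrac3{10}\alpha^2l^{-1/3}\qquad(l>0).\tag{23}
$$

Here $\alpha=1.8557\ldots$, and $-2^{1/3}\alpha$ is the first zero of the Airy function. Also $j_{0,1}>\alpha$. In particular $H_f\ge\alpha N/R$. By (22) and energy conservation, $\langle N\rangle$ is then bounded in time at each fixed $m$.

For constant $\lambda$ the sum rules are exact at finite mass. Let

$$
D_l=H_D(L,n)-H_D(L-l,1-n).
$$

This bounded operator is the energy released by the detector on emitting angular momentum $l$. Since $A_l$ commutes with $V$, the unit vector $\xi(t)=\lambda^{-1}U(-t)A_l\Psi(t)$ satisfies $(\xi,i\dot\xi)=\langle D_l\rangle$ and $\|\dot\xi\|\le\|D_l\|$. By (7),

$$
\|a_l(\omega)\Psi(T)\|^2=\lambda^2T\,h^\epsilon_l(\omega)\rho_T(\omega),\qquad \rho_T(\omega)=\frac1{2\pi T}\Big\|\int_0^Te^{i\omega t}\xi(t)\,dt\Big\|^2 .
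$$

The function $\rho_T$ is a probability density. Since $\langle N\rangle$ is bounded, its mass on $(\omega_l,\Lambda)$ tends to zero as $T\to\infty$, for every $\Lambda$.

Replace the sharp time window by a trapezoid with ramps of length $\sqrt T$. By Plancherel's theorem this changes $\rho_T$ by $o(1)$ in $L^1$. The new density has bounded second moment, and its first moment is $T^{-1}\int_0^T\langle D_l\rangle\,dt+o(1)$. That first moment is at most $\omega_l+C/\Lambda+o(1)$. Letting $\Lambda\to\infty$, we obtain for every $m$, $\lambda$ and $l$

$$
\limsup_{T\to\infty}\frac1T\int_0^T\langle D_l\rangle\,dt\le\omega_l .\tag{24}
$$

To locate the threshold, let $\Omega_0$ be the initial angular velocity, and put

$$
\gamma_R=(1-r^2/R^2)^{-1/2},\qquad M=m\gamma_R^3r^2/R .
$$

Let $m\to\infty$ with $(R\Omega_0-1)M^{2/5}\to x>0$. The angular momentum lost by the detector is $\ell=L_0-L$, which equals $L_f$ on $\Psi(t)$. With $E(L)=\sqrt{m^2+L^2/r^2}$, define

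$$
y=M^{-3/5}\ell,\qquad \beta(y)=M^{-1/5}\big\{R\,[E(L_0-\ell)-E(L_0)]+\ell\big\}.
$$

Since $E''=1/(m\gamma^3r^2)$, we have $0<\beta''\le\gamma_R^3$. On bounded sets $\beta(y)\to-xy+y^2/2$, together with two derivatives. Also $R\Omega=1-M^{-2/5}\beta'(y)$.

Let $K=RH_f-L_f$. By (23) and the subadditivity of $|l|^{1/3}$, we have $K\ge\alpha N$ and $K\ge\alpha|L_f|^{1/3}$. Energy conservation and (22) give

$$
M^{1/5}\langle\beta(y)\rangle+\langle K\rangle\le C\langle K\rangle^{1/2}.\tag{25}
$$

In particular $\langle\beta(y)\rangle\le C$. Fix $Y>4x$. For large $m$, convexity gives $\beta\ge-C$ everywhere and $\beta(y)\ge Y|y|/4$ for $|y|\ge Y$. Hence, uniformly in time,

$$
\big\langle|y|\,\Theta(|y|-Y)\big\rangle\le C/Y .\tag{26}
$$

Landau's criterion [10], with the recoil included, suggests the critical value

$$
x_c=\min_{y>0}\Big(\alpha y^{-2/3}+\frac y2\Big)=\frac54\Big(\frac{4\alpha}3\Big)^{3/5}\approx2.15 .\tag{27}
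$$

The minimum is attained at $y_*=(4\alpha/3)^{3/5}$. We prove that $x_c$ is the threshold of the interacting system.

Suppose $x<x_c$. Choose $\vartheta<1$ with $x<\min_{y>0}(\vartheta\alpha y^{-2/3}+y/2)$. For large $m$ we then have $\beta(y)\ge-\vartheta\alpha|y|^{1/3}$ for all $y$. On $(0,3x]$ this holds because $\beta(y)/y\to-x+y/2$ uniformly. Elsewhere $\beta\ge0$ by convexity.

Eq. (25) now gives $(1-\vartheta)\langle K\rangle\le C\langle K\rangle^{1/2}$, so $\langle K\rangle\le C$. Thus $\langle N\rangle\le C$ and $\langle|y|^{1/3}\rangle\le CM^{-1/5}$. Together with (26), this gives $\sup_t\langle|y|\rangle\to0$.

Suppose instead $x>x_c$. In (24) take $l=\lfloor y_*M^{3/5}\rfloor$, and use $D_l\ge E(L)-E(L-l)-\Delta$. By (23),

$$
\limsup_{T\to\infty}\frac1T\int_0^T\big\langle\beta(y)-\beta(y+lM^{-3/5})\big\rangle\,dt\le M^{-1/5}(j_{l,1}-l+R\Delta)=\alpha y_*^{1/3}+o(1).
$$

The difference in the bracket tends to $y_*(x-y-y_*/2)$, and $-\beta'(y)$ tends to $x-y$. Both converge uniformly on bounded sets, and both are bounded by $C(1+|y|)$. By (26) they may be replaced by their limits inside expectations. The long-time averages of $\langle x-y\rangle$ and $\langle-\beta'(y)\rangle$ are therefore at most $x_c+o(1)$.

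**(III)** *For every constant $\lambda>0$, every gap and every $\epsilon>0$, the critical angular velocity in the cylinder is*

$$
R\,\Omega_c=1+\frac54\Big(\frac{4\alpha}3\Big)^{3/5}\Big(\frac R{m\gamma_R^3r^2}\Big)^{2/5}+o(m^{-2/5}),\tag{28}
$$

*in the following sense.*

- *If $x<x_c$, then $\langle N\rangle$ is bounded uniformly in $t$ and large $m$, and $\sup_t\langle|\Omega-\Omega_0|\rangle=o(m^{-2/5})$.*
- *If $x>x_c$, then $\limsup_{T\to\infty}T^{-1}\int_0^T\langle\Omega\rangle\,dt\le\Omega_c+o(m^{-2/5})$. On long-time average, the field receives angular momentum at least $(x-x_c-o(1))M^{3/5}$.*

The explanation of the response by recoil thus holds at all orders, and it can be made quantitative. In free space no choice of coupling silences the rotating detector, and none makes it lose energy faster than a classical charge, up to the factor $1+\eta$. In a cylinder, recoil opens a window of width $m^{-2/5}$ in which the wall lies outside the light cylinder and the rotation nevertheless persists.

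Statements (I) and (II) take $m\to\infty$ at fixed size $\epsilon$, and $\Delta$ in them is the unrenormalized gap. The upper bound in (19), including its $\epsilon_0$, does not involve $\Delta$. We have not determined the exact torque between the two bounds when $\Delta\gtrsim\gamma^2\Omega$, nor the time needed for the slowing in (III).

## Appendix

We prove (5) and (16)–(18). Throughout, $0<v<1$, and derivatives at $\nu=0$ are taken from the right. By Kapteyn's inequality [14], $J_k(kz)$ decreases exponentially in $k$, uniformly for $0\le z\le z_0<1$. The series below can therefore be differentiated term by term. For the same reason $F^\epsilon,Q^\epsilon,P^\epsilon$ tend to $F,Q,P$ uniformly for bounded $\nu$ and $p\in I$.

For $k>0$ and $0<z<1$, the continued fraction for $J_{k+1}/J_k$ [14] gives

$$
Z(k,z):=\frac{J_k'(kz)}{J_k(kz)}=\frac1z-\cfrac1{e_1-\cfrac1{e_2-\cdots}},\qquad e_i=\frac{2(1+i/k)}z>2 .
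$$

The fraction lies in $(0,1)$ and decreases with each $e_i$. Hence $Z$ is positive and decreasing in both arguments.

For $\nu\ge0$, only terms with $l\ge1$ contribute to (4). Their Bessel functions have argument below the order, where $J_{2l}$ and $J_{2l}'$ are positive. So $h_l$ and $\omega h_l$ are increasing and convex in the relevant range. It follows that $F$, $Q$ and $P$ are positive, strictly decreasing and convex on $[0,\infty)$.

Negative $\nu$ is handled by Kapteyn sums of the type found by Schott [15]. Put $\psi=\phi-v\sin\phi$. Bessel's integral shows that

$$
\sum_{k\in\mathbb Z}J_k(kv+z)e^{-ik\psi}=\frac{e^{-iz\sin\phi}}{1-v\cos\phi}.
$$

Averaging this identity and its $\psi$-derivatives over $\psi=0,\pi$ gives

$$
\sum_{l\in\mathbb Z}J_{2l}(2lv+z)=\gamma^2,\qquad \sum_{l\in\mathbb Z}lJ_{2l}(2lv+z)=zv\gamma^4,\qquad \sum_{l\ge1}l^2J_{2l}(2lv)=\tfrac12v^2(1+v^2)\gamma^8.\tag{A1}
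$$

By the last sum,

$$
Q(0)=\frac1{2\pi r}\int_0^v\sum_{l\ge1}l^2J_{2l}(2lz)\,dz=\frac{\gamma^6v^3}{12\pi r},
$$

which gives $P(0)$ in (5). The first two sums, at $z=2r\nu$, are $2\pi$ times the $\nu$-derivatives of $F(-\nu)-F(\nu)$ and $Q(-\nu)+Q(\nu)$. Hence

$$
F(-\nu)=F(\nu)+\frac{\gamma^2\nu}{2\pi},\qquad Q(-\nu)=2Q(0)-Q(\nu)+\frac{rv\gamma^4\nu^2}{2\pi}.\tag{A2}
$$

The first sum also gives $|F'(0)|=(\gamma^2-1)/4\pi$.

For $\nu\ge0$, eq. (A2) implies $F(-\nu)\ge F(\nu)$ and $P(-\nu)\ge\Omega Q(0)\ge P(\nu)$. So for $G=F,P$ and all real $\nu$,

$$
G(\nu)\ge G(|\nu|)\ge G(\delta)-|G'(\delta)|(|\nu|-\delta)\ge G(\delta)-\frac{|G'(\delta)|}{2\delta}(\nu^2-\delta^2).
$$

Outside a bounded range of $\nu$ the right side is negative, while $G^\epsilon\ge0$. Inside that range $G^\epsilon\to G$ uniformly. This proves (16).

For $\nu\ge0$, multiply the tangent inequality for $F$ at $\delta$ by $\nu$. The same argument then proves (18). For $\nu<0$, eq. (A2) gives

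$$
\nu F^\epsilon(\nu)\ge\nu F(\nu)\ge-|\nu|F(0)-\frac{\gamma^2\nu^2}{2\pi}\ge-\kappa(\nu-\delta)^2 .
$$

The other terms on the right of (18) are negative there, so (18) holds for all $\nu$.

For (17) we first bound $c$ from below. By (4), $c=r\,\partial_v\ln F(0)$ at fixed $r$, and $F(0)=\lim_{\epsilon\to0}\int W(t,\Omega t)\,dt$. As usual [5], we subtract the Wightman function for linear motion at speed $v$, whose integral vanishes. This leaves

$$
F(0)=\frac{\gamma^2v^3}{4\pi^2r}\int_0^\infty\frac{1-S^2}{z^2(1-v^2S^2)}\,dz,\qquad S=\frac{\sin z}z .
$$

The integral increases with $v$, so

$$
\frac cr\ge\frac3v+2\gamma^2v=\frac{\gamma^2(3-v^2)}v>\frac1{1-v}.\tag{A3}
$$

Next we show that

$$
-Q'(\nu)\ge cF(\nu)\qquad(\nu\ge0).\tag{A4}
$$

For $l\ge1$ let $u_l(\nu)=h_l(l\Omega-\nu)$ and $w_l=-u_l'$. On $0\le\nu<l\Omega$ we have $-w_l'/w_l=2rZ(2l,v-r\nu/l)$, which increases with $\nu$ and decreases with $l$. The same is true of $w_l/u_l$, because

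$$
\frac{u_l(\nu)}{w_l(\nu)}=\int_0^{l\Omega-\nu}dz\,\exp\int_\nu^{\nu+z}\frac{w_l'}{w_l}.
$$

Two facts follow. The ratio $u_l(\nu)/u_l(0)$ increases with $l$. Also $lw_l(\nu)\ge q_lu_l(\nu)$, where

$$
q_l=\frac{lw_l(0)}{u_l(0)}=\frac{rJ_{2l}(2lv)}{\int_0^vJ_{2l}(2lz)\,dz}.
$$

The $q_l$ increase with $l$ as well. Indeed $y_k(z)=J_k(kz)$ solves $z(zy')'=k^2(1-z^2)y$. For $k'>k$ and $0<z<1$, this gives

$$
[z(y_{k'}'y_k-y_k'y_{k'})]'=(k'^2-k^2)(1-z^2)\,y_ky_{k'}/z>0 .
$$

The bracket vanishes at $z=0$, so $y_{k'}/y_k$ increases with $z$. Hence $y_k(z)/y_k(v)$ decreases with $k$ for $z<v$, as required.

Chebyshev's sum inequality, with weights $u_l(0)$, now yields

$$
-Q'(\nu)\ge\sum_lq_lu_l(\nu)\ge\frac{\sum_lq_lu_l(0)}{\sum_lu_l(0)}\sum_lu_l(\nu)=cF(\nu).
$$

This is (A4). Integrating it, and using that $F$ decreases, gives $Q(\nu)+c\nu F(\nu)\le Q(0)$ for $\nu\ge0$.

For the opposite sign, let $\nu>0$. Convexity gives $Q(0)-Q(\nu)\le c\nu F(0)$ and $F(0)-F(\nu)\le\gamma^2\nu/4\pi$. By (A2) and (A3),

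$$
Q(-\nu)-c\nu F(-\nu)-Q(0)\le\frac{\gamma^2\nu^2}{2\pi}\Big(r\gamma^2v-\frac c2\Big)\le0 .
$$

So $Q+c\nu F\le Q(0)$ on the whole real line.

It remains to restore $\epsilon$ in $\sum_l(l+c\nu)h_l^\epsilon(l\Omega-\nu)$. For $\nu\ge0$ all terms are nonnegative, so the cutoff only lowers the sum. For $\nu<-\nu_1<0$ we discard the negative terms, which leaves at most

$$
\sum_{l>c\nu_1}l\,h_l\big(l(\Omega+1/c)\big).
$$

By (A3), $r(\Omega+1/c)<1$. This is therefore the tail of a series that converges uniformly on $I$, and it is below $Q(0)$ for large $\nu_1$. On $[-\nu_1,0]$ we use uniform convergence as $\epsilon\to0$. This proves (17).

Finally, the Cauchy–Schwarz inequality and (A1) give $|Q'(0)|\le\sqrt2\,\gamma^5v^2/4\pi$. By (A3), $F(0)=|Q'(0)|/c\le\Omega|Q'(0)|/3$. Hence $|P'(0)|\le\frac43\Omega|Q'(0)|$, and

$$
\frac{\delta\,|P'(0)|}{P(0)}\le\frac{4\sqrt2\,\Delta}{\gamma^2\Omega}.
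$$

Convexity of $P$ completes the proof of (5).
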